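\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Convex minorants of meanders and exact simulation]{Convex minorants of general L\'evy meanders and exact simulation of meanders and extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
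We determine the law of the convex minorant of the meander of an arbitrary L\'evy process. Its faces are the points of a Poisson process together with one closing face, conditioned on an event of positive probability. This removes both hypotheses from the Dirichlet process description of Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo. We use the result to simulate \emph{exactly} the finite-dimensional distributions of meanders and the joint law of the position, the infimum and the time of the infimum. The algorithms apply to all stable processes with drift, for which they use only elementary functions, and to a wide class of processes with smooth computable marginals. Their running times have exponential moments. We also give an $\varepsilon$-strong algorithm for the convex minorant of every L\'evy process whose marginal quantiles can be evaluated.
\end{abstract}

\maketitle

\section{Introduction}

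\subsection{Setting and motivation}
The meander of a L\'evy process $X$ is the process conditioned to stay positive on $(0,T]$. It describes the path on either side of its minimum, and so underlies most questions about extrema over a fixed horizon. Its transition probabilities are rarely explicit.

Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite{GMU20} approached the meander through its convex minorant. They showed in~\cite[Thm~3]{GMU20} that the faces of the minorant form a marked Dirichlet process, under two hypotheses:
\begin{itemize}
\item[(P)] $\P(X_t>0)$ is a positive constant;
\item[(K)] the characteristic function of $X_t$ is integrable for every $t>0$.
\end{itemize}
For stable processes they deduced $\varepsilon$-strong simulation ($\varepsilon$SS) algorithms, that is, algorithms with an almost sure error bound $\varepsilon$, and proved exponential moment bounds for them~\cite[Thm~5]{GMU20}.

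Hypothesis (P) already fails for Brownian motion with drift. This leads to question (Q1): \emph{what is the law of the convex minorant of a general L\'evy meander?} Moreover, exact simulation is regarded as out of reach in~\cite[Sec.~1]{GMU20}, even for the endpoint of a stable meander. This leads to question (Q2): \emph{can meanders, and L\'evy processes jointly with their extrema, be sampled with no error at all?}

\subsection{Contributions}
Theorem~\ref{thm:law} answers (Q1) for every horizon $T$ and every L\'evy process whose paths are not nonincreasing. The answer involves only the marginals of $X$. Listed in size-biased order, the faces follow a Markovian stick-breaking scheme, which under (P) reduces to that of~\cite{GMU20}.

Theorem~\ref{thm:exact} answers (Q2) affirmatively for a large class of processes. It gives exact algorithms, with running times that have exponential moments, for the finite-dimensional distributions of the meander and for the triplet $(X_T,\un X_T,\tau_T)$ of the position, the infimum and its time. It also gives an $\varepsilon$SS algorithm for the convex minorant of the meander without (P). The class contains all weakly stable processes, meaning strictly stable processes plus a drift, and for these only elementary functions are needed. If the marginal quantiles and densities can be evaluated, it also contains the CGMY and normal inverse Gaussian processes, and every process with a Gaussian component and a finite moment of some positive order.

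Theorem~\ref{thm:eps} extends $\varepsilon$SS of the convex minorant from weakly stable processes to all L\'evy processes, given their marginal quantiles. The running time is $O(\log(1/\varepsilon))$ with an exponential tail.

\subsection{Connections with the literature}

\subsubsection{Convex minorants}
The stick-breaking description of the convex minorant of $X$ is due to Pitman and Uribe Bravo~\cite{PUB12}, and was extended to all L\'evy processes in~\cite{GM22}. It is the only result on convex minorants that we use. Meanders were treated in~\cite{PR12} in the Brownian case and in~\cite{GMU20} under (P) and (K).

Paper~\cite{PUB12} also shows that the faces at an exponential horizon form a Poisson process. This suggests that the faces of a meander are Poisson points conditioned on the null event that their lengths add up to $T$. Theorem~\ref{thm:law} proves this for every $T$, with no regularity assumption, and replaces the null event by one of positive probability. The Palm calculus we use is that of~\cite{PPY92}. For the lengths of the faces of an unconditioned process, the conditioning goes back to~\cite{ABT99}. Letting the last component absorb a constraint on the sum is the idea of probabilistic divide-and-conquer~\cite{AD16}. Volterra equations of the type~\eqref{eq:volterra} below are known in fluctuation theory, see e.g.~\cite[Sec.~2.2]{CWX26}.

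\subsubsection{Exact simulation of extrema}
Exact algorithms are known for Brownian functionals~\cite{Dev10} and for the supremum alone of a strictly stable process~\cite{GMU19}. First passage events can be sampled exactly for classes of subordinators and processes of bounded variation~\cite{Chi12,GLM23}, for certain symmetric processes~\cite{Chi16} and for spectrally positive strictly stable processes~\cite{Chi18}. For a general process, the stick-breaking approximation~\cite{GMU22} of the triplet converges geometrically but is not exact. The lack of exact samplers for the joint law of the position and the supremum is pointed out in~\cite{WR23}. We know of no earlier exact algorithm for the meanders of general stable processes, or for the triplet of general weakly stable or tempered stable processes.

\subsubsection{From $\varepsilon$-strong to exact simulation}
The notion of $\varepsilon$SS comes from~\cite{BPR12}, and it was used to obtain exact samples of diffusions in~\cite{BZ20}. Our error control follows the record-breaking idea of~\cite{BCD17,GMU19}. To remove the error we apply Wilson's layered multishift coupler~\cite{Wil00} to a single face. That face absorbs the infinitely many faces that are never generated. The Chambers--Mallows--Stuck formula~\cite{CMS76} was earlier combined with stick-breaking in~\cite{GKM20}, in order to bound densities.

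\subsection{Organisation}
Section~\ref{sec:law} states and proves the description of the convex minorant. Section~\ref{sec:alg} presents the algorithms and the theorems about them, and Section~\ref{sec:ex} gives examples. The algorithms are analysed in Section~\ref{sec:proofs}. The assumptions are verified for the examples in Appendix~\ref{app}.

\section{The law of the convex minorant of a L\'evy meander}\label{sec:law}

\subsection{Convex functions with prescribed faces}
Fix $T>0$ and a real L\'evy process $X$ with drift coefficient $b$ (for the cutoff $\1_{\{|x|\le1\}}$), Gaussian variance $v$ and L\'evy measure $\nu$. For a c\`adl\`ag $f$ on $[0,T]$, let $C(f)$ be the largest continuous convex function below $f$. Then $\un X_T=\inf_{t\le T}X_t$ is the minimum of $C(X)$, and $\tau_T$ is the first time at which $C(X)$ attains it.

A \emph{configuration} is a countable family $\pi$ of points $(t_n,x_n)$, with \emph{lengths} $t_n>0$ and \emph{heights} $x_n\in\R$, such that $\sum_n(t_n+|x_n|)<\infty$. We identify $\pi$ with its counting measure. For $0\le s\le\sum_nt_n$ put
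\begin{equation}\label{eq:Gamma}
\Gamma(\pi)(s)=\min\Big\{\sum_n w_nx_n:\ w_n\in[0,1],\ \sum_nw_nt_n=s\Big\}.
\end{equation}
A minimiser uses up the points in order of increasing slope $x_n/t_n$. So $\Gamma(\pi)$ is the continuous convex function started at $0$ whose faces are the points of $\pi$, with points of equal slope forming one linear piece. Its final value is $\sum_nx_n$. Its minimum is $\sum_n\min\{x_n,0\}$, first attained at time $\sum_nt_n\1_{\{x_n<0\}}$.

\begin{lem}\label{lem:merge}
\emph{(a)} If $\pi$ and $\pi'$ have the same lengths, and heights $x_n$ and $x_n'$, then $\|\Gamma(\pi)-\Gamma(\pi')\|_\infty\le\sum_n|x_n-x_n'|$.

\emph{(b)} Remove from $\pi$ a point $(l,h)$ and further points of total length $s$ and total absolute height $y$. Insert the point $(l+s,h')$ and call the result $\pi'$. Then
\[
\|\Gamma(\pi)-\Gamma(\pi')\|_\infty\le y+|h-h'|+2|h'|s/(l+s).
\]
\end{lem}
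\begin{proof}
Part (a) is immediate from~\eqref{eq:Gamma}. Splitting a point into pieces of the same slope does not change $\Gamma$. For (b), split $(l+s,h')$ into pieces with the lengths of the removed points and apply (a).
\end{proof}

A $\Beta(1,\theta)$ \emph{stick-breaking} of $[0,T]$ is a sequence $\ell_n=L_{n-1}-L_n$, $n\ge1$, where $L_0=T$ and the ratios $\ell_n/L_{n-1}$ are iid with law $\Beta(1,\theta)$. We use the following result (\cite[Thm~1]{PUB12} for diffuse marginals, \cite[Thm~11]{GM22} in general).

\smallskip
\noindent\textbf{(SB)} \emph{Let $(\ell_n)$ be a $\Beta(1,1)$ stick-breaking of $[0,T]$. Given $(\ell_n)$, let the $\xi_n$ be independent, with the laws of $X_{\ell_n}$. Then $C(X)$ has the law of $\Gamma(\sum_n\delta_{(\ell_n,\xi_n)})$.}

\subsection{A Poisson process with a closing face}
Put $M_0=1+|b|+v+\int\min\{1,x^2\}\nu(dx)$. Then
\begin{equation}\label{eq:tail}
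\P(|X_t|>M_0t^{1/3})\le M_0t^{1/3},\qquad t\in(0,1].
\end{equation}
Indeed, a jump of size above $1$ occurs by time $t$ with probability at most $t\nu(\{|x|>1\})$. By Chebyshev's inequality, the martingale part of the remainder exceeds $t^{1/3}$ in modulus with probability at most $t^{1/3}(v+\int_{|x|\le1}x^2\nu(dx))$.

Let $\Xi$ be a Poisson process on $(0,T)\times\R$ with intensity $t^{-1}dt\,\P(X_t\in dx)$. Let $X'$ be a copy of $X$ independent of $\Xi$. By~\eqref{eq:tail}, all but finitely many points of $\Xi$ satisfy $|x|\le M_0t^{1/3}$. Also $\E\sum_{(t,x)\in\Xi}t^{1/3}<\infty$. Hence $\Xi$ is a.s.\ a configuration. For $\delta>0$, the event that no point is longer than $\delta$ has positive probability and is independent of the shorter points. Taking $\delta$ small gives
\begin{equation}\label{eq:small}
\P\Big(\sum_{(t,x)\in\Xi}(t+|x|)<y\Big)>0\qquad\text{for all }y>0.
\end{equation}

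Let $I$ be $\R$ or $[0,\infty)$, and suppose that $\rho(t)=\P(X_t\in I)>0$ for all $t>0$. Let $\Pi$ be the restriction of $\Xi$ to heights in $I$. Let $\sigma$ be its total length and $\lambda$ the law of $\sigma$. For $r\in(0,T]$ put
\begin{equation}\label{eq:z}
A_r=\{\sigma<r,\ X'_{r-\sigma}\in I\},\qquad z(r)=\P(A_r)=\int_{[0,r)}\rho(r-s)\lambda(ds).
\end{equation}
By~\eqref{eq:small}, $z(r)>0$. We call $(r-\sigma,X'_{r-\sigma})$ the \emph{closing point}. Let $\Q_r$ be the law of $\Pi+\delta_{(r-\sigma,X'_{r-\sigma})}$ given $A_r$, and let $\Q_0$ be the law of the empty configuration.

\begin{prop}\label{prop:sb}
List the points of a configuration with law $\Q_T$ in length-biased order as $(\ell_n,\xi_n)$, and put $L_n=T-\ell_1-\dots-\ell_n$.

\emph{(a)} $(L_n)$ is a Markov chain, stopped if it reaches $0$, with transition kernel
\begin{equation}\label{eq:kernel}
\P(L_{n+1}\in ds\mid L_n=r)=z(r)^{-1}\rho(r-s)\lambda(ds),\qquad s\in[0,r).
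\end{equation}
Given the lengths, the heights are independent and $\xi_n$ has the law of $X_{\ell_n}$ conditioned to lie in $I$. Moreover,
\begin{equation}\label{eq:volterra}
s\,\lambda(ds)=z(s)\,ds\qquad\text{on }(0,T).
\end{equation}

\emph{(b)} If $\rho$ is constant on $(0,T]$, then $(\ell_n)$ is a $\Beta(1,\rho)$ stick-breaking.
\end{prop}

\begin{proof}
Put $P_t(dx)=\1_I(x)\P(X_t\in dx)$ for $t>0$, and $P_t=0$ for $t\le0$. For a nonnegative function $F$ of a point and a configuration, define
\[
E_r[F]=\E\int F((r-\sigma,x),\Pi)\,P_{r-\sigma}(dx).
\]
Thus $E_r/z(r)$ is the joint law of the closing point and $\Pi$ given $A_r$. The Mecke formula~\cite[Thm~4.1]{LP17} reads
\[
\E\sum_{y=(t,x)\in\Pi}tF(y,\Pi-\delta_y)=\int_0^Tdt\;\E\int F((t,x),\Pi)P_t(dx).
\]

\emph{Step 1: conditioning on $\sigma$.} Let $g\ge0$, and let $\varphi\ge0$ vanish outside $(0,T)$. The Mecke formula and the substitution $r=\sigma+t$ give
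\[
\E[\sigma\varphi(\sigma)g(\Pi)]=\E\int_0^Tdt\int\varphi(\sigma+t)g(\Pi+\delta_{(t,x)})P_t(dx)=\int_0^T\varphi(r)z(r)\Q_r(g)\,dr.
\]
This proves~\eqref{eq:volterra}. It also shows that $\Q_s$, $s\in[0,T)$, is a version of the law of $\Pi$ given $\sigma=s$.

\emph{Step 2: the closing point is a length-biased pick.} Fix $r\in(0,T]$ and put
\[
F^\sharp(y',\pi)=\sum_{y=(t,x)\in\pi}tF(y,\pi-\delta_y+\delta_{y'}).
\]
By the Mecke formula, with $t'=r-\sigma-t$,
\[
E_r[F^\sharp]=\E\int_0^{\max\{r-\sigma,0\}}dt\iint F\big((t,x),\Pi+\delta_{(t',x')}\big)P_t(dx)P_{t'}(dx').
\]
Now write the factor $\sigma$ in $E_r[\sigma F]$ as a sum over the points $(t',x')$ of $\Pi$ and apply the Mecke formula. This gives the same expression, with $t'$ as the variable of integration. Hence $E_r[F^\sharp]=E_r[\sigma F]$, and so
\[
E_r[F^\sharp+(r-\sigma)F]=rE_r[F].
\]
The left side, divided by $rz(r)$, is the $\Q_r$-expectation of $F$ at a length-biased pick and the remaining configuration. This pair therefore has law $E_r/z(r)$.

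\emph{Step 3: conclusion.} Under $E_r/z(r)$ the variable $\sigma$ has the law~\eqref{eq:kernel}. Given $\sigma=s$, the closing height and $\Pi$ are independent, with laws $P_{r-s}/\rho(r-s)$ and $\Q_s$, by Step~1. Iterating proves (a).

If $\rho$ is constant, then by~\eqref{eq:volterra} the positive function $H(r)=\lambda([0,r))$ is absolutely continuous on $(0,T]$ and solves $rH'(r)=\rho H(r)$. So $H(r)=H(T)(r/T)^\rho$, and (b) follows from~\eqref{eq:kernel}.
\end{proof}

With $I=\R$, Proposition~\ref{prop:sb} and (SB) give, for every L\'evy process,
\begin{equation}\label{eq:free}
C(X)\ \overset{d}{=}\ \Gamma\big(\Xi+\delta_{(T-\sigma,X'_{T-\sigma})}\big)\ \text{ given }\ \{\sigma<T\},
\end{equation}
where $\sigma$ is the total length of $\Xi$.

\subsection{L\'evy meanders and their convex minorants}
As in~\cite{GMU20}, the meander $X^{\me,T}$ is the weak limit in the Skorokhod space, as $\varepsilon\downarrow0$, of $X$ conditioned on $\{\un X_T>-\varepsilon\}$. See~\cite{CD05} for its existence when $0$ is regular for $(0,\infty)$. The next theorem shows that the convex minorants converge whether or not this limit exists.

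Let $\Xi^+$ and $\Xi^-$ be the restrictions of $\Xi$ to heights $x\ge0$ and $x<0$. They are independent. Let $\sigma^\pm$ be their total lengths and $\eta^\pm$ their total absolute heights.

\begin{thm}\label{thm:law}
Let $X$ be any L\'evy process such that $-X$ is not a subordinator, and let $T>0$. Then $A=\{\sigma^+<T,\ X'_{T-\sigma^+}\ge0\}$ has positive probability. Let $C^{\me}$ have the law of
\[
\Gamma\big(\Xi^++\delta_{(T-\sigma^+,\,X'_{T-\sigma^+})}\big)\quad\text{given }A.
\]

\emph{(a)} As $\varepsilon\downarrow0$, the law of $C(X)$ given $\{\un X_T>-\varepsilon\}$ converges weakly, for the supremum norm, to that of $C^\me$. Whenever the meander exists, $C(X^{\me,T})\overset{d}{=}C^\me$.

\emph{(b)} The faces of $C^\me$ in length-biased order are described by Proposition~\ref{prop:sb}, with $I=[0,\infty)$, $\rho(t)=\P(X_t\ge0)$ and
\[
\int e^{-qs}\lambda(ds)=\exp\Big(-\int_0^T(1-e^{-qt})\rho(t)\frac{dt}{t}\Big),\qquad q\ge0.
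\]
\end{thm}

\begin{proof}
By~\cite[Thm~24.11]{Sato}, $\P(X_t>0)>0$ for all $t>0$. So Proposition~\ref{prop:sb} applies with $I=[0,\infty)$. This gives $\P(A)>0$ and (b).

By~\eqref{eq:small} we may define $\P_\varepsilon=\P(\,\cdot\mid\eta^-<\varepsilon)$. This conditioning affects only $\Xi^-$. The Mecke formula gives
\[
\E[\sigma^-;\eta^-<\varepsilon]=\int_0^Tdt\int_{(-\infty,0)}\P(X_t\in dx)\,\P(\eta^-+|x|<\varepsilon).
\]
Therefore, by dominated convergence,
\begin{equation}\label{eq:key}
\E_\varepsilon[\sigma^-]\le\int_0^T\P(-\varepsilon<X_t<0)\,dt\longrightarrow0\qquad\text{as }\varepsilon\downarrow0.
\end{equation}

Put $R=T-\sigma^+$ and let $\Phi$ be bounded and Lipschitz. In~\eqref{eq:free}, the minimum exceeds $-\varepsilon$ exactly when $\eta^-<\varepsilon$ and the closing height exceeds $\eta^--\varepsilon$. Hence
\begin{equation}\label{eq:ratio}
\frac{\P(\sigma^++\sigma^-<T)}{\P(\eta^-<\varepsilon)}\,\E[\Phi(C(X));\un X_T>-\varepsilon]
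=\E_\varepsilon\big[\Phi(\tilde\Gamma);\ \sigma^-<R,\ X'_{R-\sigma^-}>\eta^--\varepsilon\big],
\end{equation}
where $\tilde\Gamma=\Gamma(\Xi^++\Xi^-+\delta_{(R-\sigma^-,X'_{R-\sigma^-})})$.

We claim that, for almost every $(\Xi^+,X')$,
\begin{equation}\label{eq:ind}
\1_{\{s<R,\ X'_{R-s}>-y\}}\to\1_A\qquad\text{as }(s,y)\to(0,0)\text{ with }s\ge0,\ y>0.
\end{equation}
This is clear if $R\le0$. If $R>0$, then $X'$ is a.s.\ continuous at the independent time $R$, so only the event $\{X'_R=0\}$ needs attention. It is null unless $X$ is a compound Poisson process with a drift $\mu$~\cite[Thm~27.4]{Sato}. In that case $X'_{R-s}=X'_R-\mu s$ for small $s$, which gives~\eqref{eq:ind} if $\mu\le0$. If $\mu>0$, then $\rho(0+)=1$, so $\sigma^+>0$ a.s. By~\eqref{eq:volterra}, $R$ then has no atoms in $(0,T]$. As $X'$ has only countably many zeros, the event is again null. This proves the claim.

On $\{\sigma^-<R\}$, Lemma~\ref{lem:merge}(b) gives
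\[
\big\|\tilde\Gamma-\Gamma(\Xi^++\delta_{(R,X'_R)})\big\|_\infty\le\eta^-+|X'_{R-\sigma^-}-X'_R|+2|X'_R|\sigma^-/R.
\]
Condition on $(\Xi^+,X')$ and use~\eqref{eq:key}, \eqref{eq:ind} and bounded convergence. The right side of~\eqref{eq:ratio} then tends to $\P(A)\E[\Phi(C^\me)]$. Dividing by the case $\Phi=1$ proves the convergence in (a).

Finally, for each $u$ the functional $f\mapsto f^*(u)=\sup_{t\le T}(ut-f(t))$ is continuous in the Skorokhod topology. Also $C(f)^*=f^*$, and $C(f)(t)$ is the supremum of $ut-f^*(u)$ over rational $u$. So if the meander exists, then $C(X^{\me,T})$ and $C^\me$ have the same law.
\end{proof}

\begin{rem}
If $X$ has diffuse marginals and satisfies (P), then Proposition~\ref{prop:sb}(b) turns Theorem~\ref{thm:law} into the marked Dirichlet process of~\cite[Thm~3]{GMU20}. Hypothesis (K) is not needed.
\end{rem}

\begin{cor}\label{cor:fdd}
Suppose in addition that $X$ has diffuse marginals. For $t\in(0,T]$ let $Z_t$ be the final value of $C^\me$ for the horizon $t$, taken independent of $X'$. Given $\{\un X_T>-\varepsilon\}$, the process $(X_{t+s})_{s\le T-t}$ converges weakly as $\varepsilon\downarrow0$ to $(Z_t+X'_s)_{s\le T-t}$ conditioned on $\{Z_t+\un X'_{T-t}>0\}$.
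\end{cor}
\begin{proof}
Given $\{\un X_t>-\varepsilon\}$, the variable $X_t$ converges in law to $Z_t$ by Theorem~\ref{thm:law}, and is independent of the later increments. Because of the closing height, $Z_t$ is positive and has no atoms. Thus $\P(Z_t+\un X'_{T-t}=0)=0$. Also $\P(Z_t+\un X'_{T-t}>0)>0$, since the proof of Theorem~\ref{thm:law} shows that $\P(\un X'_{T-t}>-y)>0$ for all $y>0$. The claim follows on conditioning further on $\{X_t+\un X'_{T-t}>-\varepsilon\}$.
\end{proof}

These limits have no fixed discontinuities. So they give the finite-dimensional distributions of $X^{\me,T}$ at positive times whenever the meander exists. Otherwise we take them as the definition of these distributions.

\section{Simulation algorithms}\label{sec:alg}

By rescaling time we take $T=1$. We use the standard model of computation of~\cite{Dev86}. Real arithmetic, elementary functions, rounding, memory access and uniform variates cost one unit each. So does an evaluation of a function named in the assumptions below, and the constants in these assumptions are taken as known. A convex function is returned as an unsorted list of faces.

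An $\varepsilon$SS algorithm returns a function within distance $\varepsilon$, almost surely, of a random function with the target law. It can be continued to approximate the same random function with any smaller tolerance. We shall bound its running time $\cT_\varepsilon$ by
\begin{equation}\label{eq:time}
\P\big(\cT_\varepsilon>C(\log(2/\varepsilon)+x)\big)\le Ce^{-x}\qquad\text{for all }\varepsilon\in(0,1],\ x\ge0.
\end{equation}
Here and below, $C$ and $c$ are positive constants that do not depend on $\varepsilon$ or $x$ and may change from line to line. A nonnegative random variable is \emph{light} if it has a finite exponential moment of some positive order.

\subsection{$\varepsilon$-strong simulation of convex minorants}

\begin{asm}[G]
There are $k\ge1$, $a\in(0,1]$, $M\ge1$ and a function $G:(0,1]\times(0,1)^k\to\R$ such that $G(t,U)\overset{d}{=}X_t$ for $U$ uniform on $(0,1)^k$. Moreover, $|G(t,u)|\le Mt^a$ whenever $(t,u)$ is \emph{typical}, meaning that every coordinate of $u$ lies in $(Mt^a,1-Mt^a)$.
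\end{asm}

The marginal quantile function of \emph{every} L\'evy process satisfies (G), see Proposition~\ref{prop:smooth}. Allowing $k>1$ lets us use explicit samplers instead.

We realise $\Xi$ as the image, under $(t,u)\mapsto(t,G(t,u))$, of a Poisson process on $(0,1)\times(0,1)^k$ with intensity $t^{-1}dt\,du$. We call $u$ the \emph{mark}. For $j\ge1$, \emph{block} $j$ consists of the points with $t\in[2^{-j},2^{1-j})$. It is a list of $N_j$ iid points, where $N_j$ is Poisson with mean $\log2$. Put
\[
v_j=M2^{a(1-j)},\qquad\delta_n=\sum_{j>n}jv_j\le C2^{-an/2}.
\]

\begin{lem}\label{lem:blocks}
There is a procedure that first produces a light integer $K$ and then generates the blocks $1,2,\dots$ on request, with the following properties.

\emph{(a)} For $n\ge K$, all points in the blocks $j>n$ are typical, and the sum of $Mt^a$ over these points is at most $\delta_n$.

\emph{(b)} Let $n$ be any random integer with $\P(n>n_0+x)\le Ce^{-cx}$ for $x\ge0$, where $n_0\ge1$ is deterministic. The cost $\cT$ of producing $K$ and the first $n$ blocks satisfies $\P(\cT>C'(n_0+x))\le C'e^{-x}$ for $x\ge0$, with $C'$ independent of $n_0$.
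\end{lem}

\begin{alg}[$\varepsilon$SS of a convex minorant]\label{alg:eps}
The input is $\varepsilon$ and a set $D\subset(0,1)^k$ of volume $|D|>0$.
\begin{enumerate}
\item Produce $K$, and find the least $n\ge K$ with $\delta_n\le\varepsilon$.
\item Put $t_0=1$ and draw $u_0$ uniformly on $D$, by rejection.
\item Generate the points $(t_1,u_1),(t_2,u_2),\dots$ with marks in $D$, in decreasing order of $t$. Stop at the first index $r$ with $t_r<2^{-n}$.
\item Return the face $(t_r,0)$ and the faces $(t_i-t_{i+1},G(t_i-t_{i+1},u_i))$, $0\le i<r$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:eps}
Assume \emph{(G)}. With $D=(0,1)^k$, Algorithm~\ref{alg:eps} is an $\varepsilon$SS algorithm for $C(X)$ and satisfies~\eqref{eq:time}. Suppose further that $-X$ is not a subordinator and that, up to null sets, $\{u:G(t,u)\ge0\}$ does not depend on $t$. With $D$ equal to this set, the same conclusion holds for $C^\me$.
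\end{thm}

\subsection{Exact simulation}
Write $u=(u_1,\omega)$, where $\omega$ is absent if $k=1$.

\begin{asm}[L]
For almost every $\omega$, the variable $G(t,U_1,\omega)$ has a density $p_\omega(t,\cdot)$ for all $t\in(0,1]$. There are $\kappa\ge0$ and a function $\Lambda(\omega)\ge1$ such that, on $[s,1]\times\R$, the function $p_\omega$ is bounded by $\Lambda(\omega)s^{-\kappa}$ and is Lipschitz for the maximum norm with the same constant, for every $s\in(0,1]$. For some $c>0$, both $\E|X_1|^c$ and $\int\Lambda(\omega)^cd\omega$ are finite.
\end{asm}

\begin{asm}[R]
Either \emph{(R1)} $\inf_{0<t\le1}\P(X_t>0)>0$, or \emph{(R2)} $G(t,u)\le0$ for all typical $(t,u)$.
\end{asm}

For $-X$ these assumptions refer to the function $-G$. They pass to every horizon $s\le1$, through the process $(X_{st})_{t\le1}$ and the function $G(st,u)$.

The main step is to sample the infinite sum $(\sigma^+,\eta^+)$ of the points of $\Xi^+$. Under (L) and (R2), a.s.\ all these points lie in the first $K$ blocks, and we simply add them up. Otherwise we use the following algorithm, in which $\lceil\cdot\rceil$ acts on each coordinate.

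\begin{alg}[Exact simulation of $(\sigma^+,\eta^+)$]\label{alg:sum}
\leavevmode
\begin{enumerate}
\item Produce $K$. Generate blocks until one of them, block $J$, contains a point of $\Xi^+$. Let $W\in\R^2$ be the first such point in its list, with mark $(u_1,\omega)$.
\item Put $f(t,x)=p_\omega(t,x)/t$ and $\Lambda_J=2\Lambda(\omega)2^{(\kappa+2)J}$. Put $V=Uf(W)$ for a new uniform variable $U$ on $(0,1)$.
\item For $\Delta=2^{-J},2^{-J-1},\dots$, let $B=q+[0,\Delta)^2$, $q\in\Delta\mathbb Z^2$, be the dyadic square containing $W$. Stop as soon as $f(q)-\Lambda_J\Delta>V$.
\item For $n=\max\{J,K\},\max\{J,K\}+1,\dots$, let $Y_n$ be the sum of the points of $\Xi^+$ other than $W$ in the first $n$ blocks. Stop as soon as
\[
\lceil(Y_n+q-W)/\Delta\rceil=\lceil(Y_n+(\delta_n,\delta_n)+q-W)/\Delta\rceil.
\]
\item Return $Z=W+\Delta\lceil(Y_n+q-W)/\Delta\rceil$.
\end{enumerate}
\end{alg}

The idea is that $W$ is conditionally uniform on $B$. Translating it cyclically within $B$, by an amount determined by the other points, preserves its law. We choose the translation that puts the total sum on the lattice $W+\Delta\mathbb Z^2$. A lattice point can then be identified from finitely many blocks.

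Theorem~\ref{thm:law} and~\eqref{eq:free} now lead to two rejection algorithms.

\begin{alg}[The endpoint of the meander]\label{alg:me}
Sample $(\sigma^+,\eta^+)$ and, if $\sigma^+<1$, an independent $\xi=G(1-\sigma^+,U)$ with $U$ uniform on $(0,1)^k$. Repeat until $\sigma^+<1$ and $\xi\ge0$. Return $\eta^++\xi$.
\end{alg}

\begin{alg}[The triplet]\label{alg:triplet}
Sample $(\sigma^+,\eta^+)$ and, by applying the same procedure to $-X$, an independent $(\sigma^-,\eta^-)$. Repeat until $\ell=1-\sigma^+-\sigma^->0$. Draw $\xi=G(\ell,U)$ and return
\[
\big(\eta^+-\eta^-+\xi,\ \ \min\{\xi,0\}-\eta^-,\ \ \sigma^-+\ell\1_{\{\xi<0\}}\big).
\]
\end{alg}

\begin{thm}\label{thm:exact}
Assume \emph{(G)} and \emph{(L)}, and let both $X$ and $-X$ satisfy \emph{(R)}.

\emph{(a)} Algorithm~\ref{alg:triplet} samples $(X_1,\un X_1,\tau_1)$ exactly, and its running time is light.

\emph{(b)} Suppose $-X$ is not a subordinator and let $0<t_1<\dots<t_m\le1$. Then the vector $(X^{\me,1}_{t_1},\dots,X^{\me,1}_{t_m})$ can be sampled exactly, with a light running time.

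\emph{(c)} Suppose $-X$ is not a subordinator. Then Algorithm~\ref{alg:me} can be continued to an $\varepsilon$SS algorithm for $C^\me$ that satisfies~\eqref{eq:time} and whose final value is exact.

For either sign, \emph{(R)} may be replaced by $\int_0^1\P(\pm X_t>0)t^{-1}dt=\infty$. The algorithms then remain correct and terminate almost surely, but we claim no bound on their running times.
\end{thm}

Applying (a) to $-X$ gives the position, the supremum and the time of the supremum.

\section{Applications and examples}\label{sec:ex}

\subsection{Weakly stable processes}

\begin{prop}\label{prop:stable}
Let $X_t=S_t+\mu t$, where $\mu\in\R$ and $S$ is a nondeterministic strictly stable process of index $\alpha\in(0,2]$. Then the assumptions of Theorem~\ref{thm:exact} hold with elementary functions $G$, $p_\omega$ and $\Lambda$.
\end{prop}

In particular, stable densities and distribution functions are never evaluated. The finite-dimensional distributions of stable meanders and the extrema of weakly stable processes, which~\cite{GMU20} approximates to within $\varepsilon$, are sampled exactly. The meanders of weakly stable processes, for which (P) generally fails, are covered as well.

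\begin{rem}
The numerical evidence in~\cite[Fig.~4.1]{GMU20} suggests that the number of faces sampled there has exponential moments of all orders. This is false when the stable process has positive jumps. In that case $\P(S_1>x\mid S_1>0)\ge c_\varepsilon x^{-\alpha}$ for $x\ge\varepsilon$. With $\rho=\P(S_1>0)$, the $n$-th length-biased face of the meander therefore satisfies
\[
\P(\xi_n>\varepsilon)\ge c_\varepsilon\varepsilon^{-\alpha}\E[\ell_n]=c_\varepsilon\varepsilon^{-\alpha}\rho^{n-1}(1+\rho)^{-n}.
\]
So an exponential tail is the best possible for any algorithm that lists faces in this order until the remaining heights add up to less than $\varepsilon$.
\end{rem}

\subsection{Processes with smooth marginals}

\begin{prop}\label{prop:smooth}
Let $k=1$ and $G(t,u)=\inf\{x:\P(X_t\le x)\ge u\}$.

\emph{(a)} Assumption \emph{(G)} holds with $a=1/3$ and $M=M_0$. If $\P(X_t\ge0)$ is constant, then $\{u:G(t,u)\ge0\}$ does not depend on $t$, up to null sets.

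\emph{(b)} Assumption \emph{(L)} holds if $\E|X_1|^c<\infty$ and $|\E e^{iyX_1}|\le Ce^{-c|y|^\alpha}$ for some $C,c,\alpha>0$.

\emph{(c)} Assumption \emph{(R)} holds for $\pm X$, after adjusting $a$ and $M$, if $\liminf_{t\downarrow0}\P(\pm X_t>0)>0$ or if $\P(\pm X_t>0)=O(t^c)$ as $t\downarrow0$ for some $c>0$.
\end{prop}

Part (c) applies to both signs whenever a rescaling of $X_t$ converges, as $t\downarrow0$, to a law charging both open half-lines. This covers processes with a Gaussian component, normal inverse Gaussian processes, and CGMY processes of index $\alpha\in[1,2)$, or of index $\alpha\in(0,1)$ with zero drift. For a CGMY process of index $\alpha\in(0,1)$ with drift $\mu\ne0$, take $\beta\in(\alpha,1)$. Then
\[
\P(\mu X_t\le0)\le(|\mu|t)^{-\beta}\E|X_t-\mu t|^\beta\le|\mu|^{-\beta}t^{1-\beta}\int|x|^\beta\nu(dx),
\]
so (c) again applies to both signs. All these processes satisfy the bound on the characteristic function in (b).

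Every process of infinite variation satisfies the integral condition in Theorem~\ref{thm:exact} for both signs~\cite[Sec.~47]{Sato}. For such a process, (G) and (L) alone give exact algorithms. The asymmetric Cauchy processes are an example in which we prove termination but not a light running time. Theorem~\ref{thm:exact} does not cover processes with unbounded densities, such as variance gamma processes.

\section{Proofs and technical results}\label{sec:proofs}

We use two elementary facts. First, a finite sum of light variables is light, whatever their dependence. Second, suppose that iid trials of light cost $\cT$ are repeated until an event $F$ of positive probability occurs. Then the total cost is light. Indeed, its moment generating function at $\theta$ equals $\E[e^{\theta\cT};F]\sum_{n\ge0}\E[e^{\theta\cT};F^c]^n$, which is finite for small $\theta>0$.

\subsection{Generating the blocks}

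\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $N$ be Poisson with mean $\log2$. Since $\E2^N=2$, we have $\P(N>j)\le2^{-j}\le v_j$. Generate $N_j=\min\{n\ge0:\P(N>n)<V_j\}$ from a uniform variable $V_j$. Take the marks of block $j$ from an iid uniform sequence.

Call $V_j$ and the coordinates of the first $j$ marks in this sequence the \emph{tested} variables of block $j$. There are $1+jk$ of them. If they all lie in $(v_j,1-v_j)$, then block $j$ has at most $j$ points. Since $Mt^a<v_j$ in this block, these points are all typical.

Let $j_0$ be the least $j$ with $v_j\le1/4$. For $j\ge j_0$, represent each tested variable as $(1-e^{-E})/2$ or as one minus this, according to a fair coin. Here $E$ is the first point of a unit-rate Poisson process on $(0,\infty)$, with a separate process for each variable. If $E>4v_j$, the tested variable lies in $(v_j,1-v_j)$.

We begin by sampling all points of all these processes in their intervals $(0,4v_j]$. Their number is Poisson with the finite mean $4\sum_{j\ge j_0}(1+jk)v_j$. Each point has a block index $j$ with probability proportional to $(1+jk)v_j$, which we sample by sequential search in $O(j)$ steps. Its process and its position are then uniform. Let $K$ be the maximum of $j_0$ and these indices. Any $E$ not yet determined equals $4v_j$ plus an independent standard exponential variable, drawn when it is needed. This proves (a).

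Both $K$ and the cost so far are bounded by a constant times one plus a Poisson sum of iid light variables, so they are light. Block $j$ then costs $O(1+N_j)$. Since $\P(N_1+\dots+N_m\ge2m)\le2^{-m}$, taking $m=\lceil n_0+x\rceil$ proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
The variables $-\log t_i$, $i\ge1$, are the arrival times of a Poisson process of rate $|D|$. The $u_i$ are iid uniform on $D$ and independent of them. So $\ell_i=t_i-t_{i+1}$, $i\ge0$, is a $\Beta(1,|D|)$ stick-breaking. Given the lengths, the heights $G(\ell_i,u_i)$ are independent. They have the law of $X_{\ell_i}$ in the first case, and of $X_{\ell_i}$ conditioned to be nonnegative in the second. The resulting convex function has the law of $C(X)$ by (SB), or of $C^\me$ by Theorem~\ref{thm:law}(b).

For $i\ge r$ the point $(t_i,u_i)$ is typical. So is $(\ell_i,u_i)$, because $\ell_i\le t_i$. By Lemmas~\ref{lem:merge}(a) and~\ref{lem:blocks}(a), the error is at most
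\[
\sum_{i\ge r}|G(\ell_i,u_i)|\le\sum_{i\ge r}Mt_i^a\le\delta_n\le\varepsilon.
\]
Continuing the same run handles any smaller tolerance.

The values of $t$ in block $j$ can be generated directly as order statistics in $O(1+N_j)$ steps, so no sorting is needed. Let $n_0\le C\log(2/\varepsilon)$ be the least positive integer with $\delta_{n_0}\le\varepsilon$, and let $x$ be a positive integer. If more than $n_0+2x$ blocks are used, then either $K>n_0+x$, or none of the blocks $n_0+x+1,\dots,n_0+2x$ has a mark in $D$. This has probability at most $Ce^{-cx}+2^{-|D|x}$. Step~2 has a light cost, so Lemma~\ref{lem:blocks}(b) gives~\eqref{eq:time}.\qed

\subsection{The exact sum}
Let $Y$ be the sum of all points of $\Xi^+$ other than $W$.

\begin{prop}\label{prop:sum}
Assume \emph{(G)}, \emph{(L)} and $\int_0^1\P(X_t>0)t^{-1}dt=\infty$. Then Algorithm~\ref{alg:sum} terminates a.s. The point $W'=Z-Y$ lies in $B$, and $\Xi^+-\delta_W+\delta_{W'}$ has the law of $\Xi^+$. In particular, $Z\overset{d}{=}(\sigma^+,\eta^+)$. Under \emph{(R1)}, the running time, the number of blocks used, $J$ and $\log(1+|W|)$ are light.
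\end{prop}

\begin{proof}
\emph{Step 1: the law of $W$.} The intensity of $\Xi^+$ is infinite, so $J<\infty$ a.s. Let $\mathcal G$ be generated by $J$, the position of $W$ in its list, $\omega$, the counts $N_j$ and all other points of $\Xi$. We do not include $K$ in $\mathcal G$. The event that $W$ is the $i$-th point of block $j$ is the intersection of two events: that this point has nonnegative height, and an event depending only on the counts and the other points. So, given $\mathcal G$, the point $W$ has a density proportional to $f$ on the strip
\[
\mathcal S=[2^{-J},2^{1-J})\times[0,\infty).
\]
Consequently $(W,V)$ is conditionally uniform on $\{(w,y):w\in\mathcal S,\ 0<y<f(w)\}$.

\emph{Step 2: the square.} Every dyadic square of side at most $2^{-J}$ that contains $W$ lies in $\mathcal S$. By (L), $f$ is Lipschitz on $\mathcal S$ with constant $\Lambda_J$. The test in line~3 therefore succeeds once
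\begin{equation}\label{eq:square}
2\Lambda_J\Delta<f(W)-V=(1-U)f(W),
\end{equation}
and the right side is a.s.\ positive. When the test succeeds, $f>V$ on all of $B$.

Fix a dyadic square $B_0\subset\mathcal S$ of side at most $2^{-J}$. All points of $B_0$ lie in the same larger dyadic squares, and the test for each square depends only on $\mathcal G$ and $V$. Hence $\{B=B_0\}=\{W\in B_0,\ V\in O\}$ for a $\mathcal G$-measurable set $O\subset(0,\infty)$, and $B_0\times O$ lies under the graph of $f$. It follows that, given $\mathcal G$ and $B$, the point $W$ is uniform on $B$.

\emph{Step 3: the shift.} Define $Z^*=W+\Delta\lceil(Y+q-W)/\Delta\rceil$ and $W'=Z^*-Y$. Then $W'$ is the unique point of $B$ congruent to $W-Y$ modulo $\Delta\mathbb Z^2$. The vector $Y$ is $\mathcal G$-measurable, and translations preserve the uniform law on the torus $\R^2/\Delta\mathbb Z^2$. So $W'$ is also uniform on $B$ given $\mathcal G$ and $B$. Thus $W$ and $W'$ have the same conditional law given $\mathcal G$. Therefore $\Xi^+-\delta_W+\delta_{W'}$ has the law of $\Xi^+$, and the sum of its points is $Z^*$.

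\emph{Step 4: finding $Z^*$.} For $n\ge\max\{J,K\}$, Lemma~\ref{lem:blocks}(a) and $t\le Mt^a$ give $Y-Y_n\in[0,\delta_n]^2$. By monotonicity of $\lceil\cdot\rceil$, the output equals $Z^*$ whenever line~4 stops. Let $d$ be the distance from $W'$ to the boundary of $B$. Since $Y+q-W$ is congruent to $q-W'$, each of its coordinates is at distance at least $d$ from $\Delta\mathbb Z$. So line~4 stops at the latest when $\delta_n<d$. By Step~3,
\begin{equation}\label{eq:d}
\P(d<y\Delta)\le4y,\qquad y>0.
\end{equation}
In particular $d>0$ a.s., and the algorithm terminates.

\emph{Step 5: the running time.} Assume (R1), with infimum $\rho_*$. Then $\P(J>j)\le2^{-\rho_*j}$. Let $F$ be a set of pairs $(t,u)$. The pair that produces $W$ lies in $F$ only if $J>j$ or some point of the first $j$ blocks lies in $F$. This has probability at most
\begin{equation}\label{eq:union}
2^{-\rho_*j}+j\sup_{t\le1}\big|\{u:(t,u)\in F\}\big|.
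\end{equation}
Take $j=\lceil x\rceil$ and let $F$ be, in turn,
\[
\{\Lambda(\omega)>e^x\},\qquad\{|G(t,u)|>e^x\},\qquad\{p_\omega(t,G(t,u))<e^{-x}\}.
\]
By (L) and~\cite[Thm~25.18]{Sato}, $\sup_{t\le1}\E|X_t|^c<\infty$. By Markov's inequality, the supremum in~\eqref{eq:union} is at most $Ce^{-cx}$ for the first two sets. For the third it is at most
\[
\sup_{t\le1}\P(|X_t|>e^{x/2})+2e^{x/2}e^{-x}\le Ce^{-cx}.
\]
Since $f\ge p_\omega$, the variables $\log\Lambda(\omega)$, $\log(1+|W|)$ and $\log(1+1/f(W))$ are light.

By~\eqref{eq:square}, $\log(1/\Delta)$ is light, and hence so is the cost of line~3. By~\eqref{eq:d}, $\log(1/d)$ is light. The number of blocks used is at most $J+K+C(1+\log(1/d))$, which is light. Lemma~\ref{lem:blocks}(b) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Under (R), the pairs $(\sigma^\pm,\eta^\pm)$ can be sampled exactly at a light cost. This follows from Proposition~\ref{prop:sum} under (R1) and from Lemma~\ref{lem:blocks} under (R2).

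(a) Algorithm~\ref{alg:triplet} returns the final value, the minimum and the time of the minimum of the convex function in~\eqref{eq:free}. By~\eqref{eq:small}, each trial succeeds with positive probability. So the total cost is light.

(b) By Theorem~\ref{thm:law}, Algorithm~\ref{alg:me} samples $C^\me(1)$ exactly at a light cost. We may assume $t_m=1$. In one trial, run Algorithm~\ref{alg:me} with horizon $t_1$ to obtain $y_1$. For $i=2,\dots,m$, use (a) to draw independent copies $(x_i,\un x_i)$ of $(X_s,\un X_s)$ with $s=t_i-t_{i-1}$, and put $y_i=y_{i-1}+x_i$. Accept if $y_{i-1}+\un x_i>0$ for all $i\ge2$. By Corollary~\ref{cor:fdd}, acceptance has positive probability and the accepted vector $(y_1,\dots,y_m)$ has the required law. The total cost is again light.

(c) Under (R2), the accepted trial of Algorithm~\ref{alg:me} yields the complete, finite list of faces. Otherwise the target consists of the points of $\Xi^+-\delta_W+\delta_{W'}$ from the accepted trial, together with the closing point. By Proposition~\ref{prop:sum} and Theorem~\ref{thm:law}, the corresponding convex function has the law of $C^\me$.

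Continue generating the blocks of that trial. At stage $n$, list the closing point, the points of $\Xi^+$ other than $W$ in the first $n$ blocks, and the point $(l_n,h_n)=Z-Y_n$. The last point is the sum of $W'$ and all points not yet generated, so the final value is exact. By Lemma~\ref{lem:merge}(b), the error is at most
\[
2\delta_n(1+h_n/l_n).
\]
This quantity is known to the algorithm. We stop and return the list once it is at most $\varepsilon$.

Since $W'\in B$, we have $l_n\ge2^{-J}$ and $h_n\le|W|+1+\delta_0$. So the number of blocks needed is at most $C\log(2/\varepsilon)$ plus a variable that does not depend on $\varepsilon$ and is light by Proposition~\ref{prop:sum}. Conditioning on acceptance multiplies probabilities by at most $1/\P(A)$, and the rejected trials have a light total cost. Lemma~\ref{lem:blocks}(b) now gives~\eqref{eq:time}.

Finally, the proofs of correctness and termination above used (R1) only through the integral condition of Proposition~\ref{prop:sum}. This proves the last assertion.\qed

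\appendix
\section{Verification of the assumptions}\label{app}

Assumption (G) is preserved when $a$ is decreased or $M$ is increased. Also, (R1) follows from $\liminf_{t\downarrow0}\P(X_t>0)>0$. Indeed, $\P(X_t>0)$ is then positive for all $t>0$ by~\cite[Thm~24.11]{Sato}, and it is lower semicontinuous in $t$.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
(a) If $\P(X_t>y)<1-u$ and $\P(X_t<-y)<u$, then $|G(t,u)|\le y$. Apply this with $y=M_0t^{1/3}$ and use~\eqref{eq:tail}. For the second claim, $G(t,u)$ is negative for $u<\P(X_t<0)$ and nonnegative for $u>\P(X_t<0)$.

(b) The characteristic exponent of $X$ is $O(1+y^2)$. By Fourier inversion, for $t\le1$ the density $p$ satisfies
\[
|p|+|\partial_xp|+|\partial_tp|\le C\int_\R(1+y^2)e^{-ct|y|^\alpha}dy\le Ct^{-3/\alpha}.
\]

(c) The first condition gives (R1). Under the second, we may arrange that $\P(\pm X_t>0)\le Mt^a$ for $t\le1$. Then $\pm G(t,u)\le0$ for typical $(t,u)$, which is (R2).
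\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
If $\alpha=1$, then $X$ is a symmetric Cauchy process with a drift. Its quantiles and density are elementary, and Proposition~\ref{prop:smooth} applies.

Let $\alpha\ne1$, $\theta=\pi(\omega-\frac12)$ and $\theta_0=\pi(\P(S_1>0)-\frac12)$. After scaling $X$ by a constant, the formula of~\cite{CMS76} lets us take $k=2$ and
\[
G(t,u_1,\omega)=\mu t+t^{1/\alpha}\Psi\,(-\log u_1)^{1-1/\alpha},\qquad
\Psi=\frac{\sin(\alpha(\theta+\theta_0))\,\big(\cos(\theta-\alpha(\theta+\theta_0))\big)^{1/\alpha-1}}{(\cos\theta)^{1/\alpha}}.
\]
Each of the three trigonometric factors has finitely many zeros in $[-\pi/2,\pi/2]$, all of them simple. The two cosines are positive in the open interval. Hence $|\Psi|\le C\min\{\omega,1-\omega\}^{-C}$, and $\int_0^1|\Psi|^{-c}d\omega<\infty$ for small $c>0$.

\emph{Assumption (G).} For $u_1\in(y,1-y)$ we have $y<-\log u_1<1/y$. So there are constants $C,\beta>0$, independent of $a$ and $M$, such that typical pairs satisfy
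\begin{equation}\label{eq:cms}
|G(t,u)-\mu t|\le CM^{-\beta}t^{1/\alpha-a\beta}.
\end{equation}
Choose $a$ so small that $1/\alpha-a\beta\ge a$, and also $1/\alpha-a\beta\ge1$ if $\alpha<1$. Then (G) holds for large $M$.

\emph{Assumption (R).} If $\alpha>1$, then $\P(\pm X_t>0)\to\P(\pm S_1>0)>0$ as $t\downarrow0$, which gives (R1) for both signs. If $\mu=0$, the sign of $G$ is that of $\Psi$, so each of $\pm X$ satisfies (R1) or (R2). If $\alpha<1$ and $\mu\ne0$, take $M$ so large that $CM^{-\beta}<|\mu|$. By~\eqref{eq:cms}, $G$ has the sign of $\mu$ at typical pairs. This gives (R1) for the sign of $\mu$ and (R2) for the opposite sign.

\emph{Assumption (L).} Put $\gamma=\alpha/(\alpha-1)$, so that $\gamma\ge2$ or $\gamma<0$. Then
\[
p_\omega(t,x)=\frac{1}{t^{1/\alpha}|\Psi|}\,w\Big(\frac{x-\mu t}{t^{1/\alpha}\Psi}\Big),\qquad w(y)=|\gamma|y^{\gamma-1}e^{-y^\gamma}\1_{\{y>0\}}.
\]
The function $w$ is bounded and Lipschitz, and $yw'(y)$ is bounded. Differentiating in $t$ and $x$ gives the bounds in (L) with $\kappa=1+2/\alpha$ and $\Lambda(\omega)=C(1+\Psi^{-2})$. Both moment conditions hold for small $c>0$.
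\end{proof}

\begin{thebibliography}{GMU22}

\bibitem[ABT99]{ABT99} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e, The Poisson--Dirichlet distribution and the scale-invariant Poisson process, \emph{Combin. Probab. Comput.} 8 (1999), 407--416.

\bibitem[AD16]{AD16} R.~Arratia and S.~DeSalvo, Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example, \emph{Combin. Probab. Comput.} 25 (2016), 324--351.

\bibitem[BPR12]{BPR12} A.~Beskos, S.~Peluchetti and G.~Roberts, $\varepsilon$-strong simulation of the Brownian path, \emph{Bernoulli} 18 (2012), 1223--1248.

\bibitem[BCD17]{BCD17} J.~Blanchet, X.~Chen and J.~Dong, $\varepsilon$-strong simulation for multidimensional stochastic differential equations via rough path analysis, \emph{Ann. Appl. Probab.} 27 (2017), 275--336.

\bibitem[BZ20]{BZ20} J.~Blanchet and F.~Zhang, Exact simulation for multivariate It\^o diffusions, \emph{Adv. in Appl. Probab.} 52 (2020), 1003--1034.

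\bibitem[CMS76]{CMS76} J.~M.~Chambers, C.~L.~Mallows and B.~W.~Stuck, A method for simulating stable random variables, \emph{J. Amer. Statist. Assoc.} 71 (1976), 340--344.

\bibitem[CD05]{CD05} L.~Chaumont and R.~A.~Doney, On L\'evy processes conditioned to stay positive, \emph{Electron. J. Probab.} 10 (2005), 948--961; corrections in 13 (2008).

\bibitem[Chi12]{Chi12} Z.~Chi, On exact sampling of the first passage event of a L\'evy process with infinite L\'evy measure and bounded variation, arXiv:1207.2495.

\bibitem[Chi16]{Chi16} Z.~Chi, Exact sampling of first passage event of certain symmetric L\'evy processes with unbounded variation, arXiv:1606.06411.

\bibitem[Chi18]{Chi18} Z.~Chi, Law of the first passage triple of a spectrally positive strictly stable process, arXiv:1801.06891.

\bibitem[CWX26]{CWX26} Z.-H.~Cui, H.~Wu and W.~Xu, Local asymptotics for entrance laws of reflected L\'evy excursions, arXiv:2610.03449.

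\bibitem[Dev86]{Dev86} L.~Devroye, \emph{Non-Uniform Random Variate Generation}, Springer, 1986.

\bibitem[Dev10]{Dev10} L.~Devroye, On exact simulation algorithms for some distributions related to Brownian motion and Brownian meanders, in \emph{Recent Developments in Applied Probability and Statistics}, Physica, 2010, 1--35.

\bibitem[GKM20]{GKM20} J.~Gonz\'alez C\'azares, A.~Kohatsu-Higa and A.~Mijatovi\'c, Joint density of a stable process and its supremum: regularity and upper bounds, arXiv:2008.01894.

\bibitem[GLM23]{GLM23} J.~Gonz\'alez C\'azares, F.~Lin and A.~Mijatovi\'c, Fast exact simulation of the first-passage event of a subordinator, arXiv:2306.06927.

\bibitem[GM22]{GM22} J.~Gonz\'alez C\'azares and A.~Mijatovi\'c, Convex minorants and the fluctuation theory of L\'evy processes, \emph{ALEA} 19 (2022). Numbering as in arXiv:2105.15060.

\bibitem[GMU19]{GMU19} J.~Gonz\'alez C\'azares, A.~Mijatovi\'c and G.~Uribe Bravo, Exact simulation of the extrema of stable processes, \emph{Adv. in Appl. Probab.} 51 (2019), 967--993.

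\bibitem[GMU20]{GMU20} J.~Gonz\'alez C\'azares, A.~Mijatovi\'c and G.~Uribe Bravo, $\varepsilon$-strong simulation of the convex minorants of stable processes and meanders, \emph{Electron. J. Probab.} 25 (2020), no.~96. Numbering as in arXiv:1910.13273.

\bibitem[GMU22]{GMU22} J.~Gonz\'alez C\'azares, A.~Mijatovi\'c and G.~Uribe Bravo, Geometrically convergent simulation of the extrema of L\'evy processes, \emph{Math. Oper. Res.} 47 (2022); arXiv:1810.11039.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem[PPY92]{PPY92} M.~Perman, J.~Pitman and M.~Yor, Size-biased sampling of Poisson point processes and excursions, \emph{Probab. Theory Related Fields} 92 (1992), 21--39.

\bibitem[PR12]{PR12} J.~Pitman and N.~Ross, The greatest convex minorant of Brownian motion, meander, and bridge, \emph{Probab. Theory Related Fields} 153 (2012), 771--807.

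\bibitem[PUB12]{PUB12} J.~Pitman and G.~Uribe Bravo, The convex minorant of a L\'evy process, \emph{Ann. Probab.} 40 (2012), 1636--1674.

\bibitem[Sat99]{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem[WR23]{WR23} X.~Wang and C.-H.~Rhee, Strongly efficient rare-event simulation for regularly varying L\'evy processes with infinite activities, arXiv:2309.13820.

\bibitem[Wil00]{Wil00} D.~B.~Wilson, Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP), in \emph{Monte Carlo Methods}, Fields Inst. Commun. 26, Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
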